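\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Dtriv}{D_{\mathrm{triv}}}
\newcommand{\block}{\mathit{block}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RInd}{RInd}

\begin{document}

\title{A Short Proof of the ABG Induction Theorem}
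\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G05, 17B37; Secondary 18G80}

\begin{abstract}
The induction theorem of Arkhipov, Bezrukavnikov and Ginzburg
identifies the bounded derived category of the principal block of a
Lusztig quantum group at an $\ell$th root of unity with a category of
complexes of modules for a Borel subalgebra. Its analog for semisimple
groups in characteristic $p$ is due to Hodge, Karuppuchamy and Scott,
and to Achar and Riche. We give one short proof of both theorems. We
construct the left and right adjoints of derived induction, and show by
an inequality between lengths of weights that both respect a filtration
by highest weights. The equivalence follows formally. The main input is
the strong linkage principle. The proof uses no wall-crossing functors,
no Frobenius morphism, no cohomology of small quantum groups or
Frobenius kernels, and no Springer resolution. It also allows $\ell$ or
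$p$ to equal the Coxeter number.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a semisimple algebraic group in characteristic $p$, with
Borel subgroup $B$. The simple $B$-modules have dimension one, while
the simple $G$-modules are hard to describe. Nevertheless, the derived
category of the principal block of $G$ can be built from
one-dimensional $B$-modules. This was discovered by Arkhipov,
Bezrukavnikov and Ginzburg \cite{ABG} in the parallel setting of
quantum groups, and we state their result first.

Fix a root system with root lattice $\bY$, and let $h$ be the largest
Coxeter number of its components. Let $\bU$ be Lusztig's divided power
quantum enveloping algebra over a field $k$ of characteristic $0$,
specialized at a primitive $\ell$th root of unity in $k$. As usual,
$\ell$ is odd, and is prime to $3$ if there is a component of type
$G_2$. Let $\bB=\bU^-\bU^0$ be the negative Borel subalgebra, and write
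$k(\nu)$ for the one-dimensional $\bB$-module of weight $\nu$. All
modules are integrable of type 1. The two categories to be compared are
the following.
\begin{itemize}
\item[(i)] $\Dtriv(\bB)$ is the full subcategory of the bounded derived
category of $\bB$-modules formed by the complexes whose total
cohomology has finite length, with all composition factors of the form
$k(\theta)$, $\theta\in\ell\bY$.
\item[(ii)] $D^b\block(\bU)$ is the bounded derived category of the
principal block $\block(\bU)$. The latter consists of the
finite-dimensional $\bU$-modules whose composition factors have highest
weights in the dot orbit of $0$ under the affine Weyl group.
\end{itemize}

\begin{theorem}\label{T:quantum}
If $\ell\geq h$, then derived induction is an equivalence of
triangulated categories
\[
\RInd_\bB^\bU:\Dtriv(\bB)\xrightarrow{\ \sim\ }D^b\block(\bU).
\]
\end{theorem}

For an algebraic group, define $\Dtriv(B)$ and $\block(G)$ in the same
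way, with rational modules and with $p$ in place of $\ell$.

\begin{theorem}\label{T:modular}
Let $G$ be a semisimple algebraic group, with Borel subgroup $B$, over
an algebraically closed field $k$ of characteristic $p\geq h$. Then
derived induction is an equivalence of triangulated categories
\[
\RInd_B^G:\Dtriv(B)\xrightarrow{\ \sim\ }D^b\block(G).
\]
\end{theorem}

For $\ell>h$, Theorem \ref{T:quantum} is \cite[Thm.~3.5.5]{ABG}. Hodge,
Karuppuchamy and Scott \cite{HKS1} completed and corrected its proof,
and they proved Theorem \ref{T:modular} for $p>h$. Achar and Riche
\cite{AR} gave another proof of the modular theorem for $p>h$, together
with versions for singular blocks. All of these proofs use
wall-crossing functors. In addition, \cite{HKS1} uses the cohomology of
the Frobenius kernel of $B$ and of its quantum analog, and \cite{AR}
uses exotic coherent sheaves on the Springer resolution.

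Our purpose is to give a simpler proof. We do not compare the $\Ext$
groups between the generators $k(\theta)$ with those between their
images. Instead we write down the two adjoints of the functor in the
theorems. Their values on a module can be controlled one weight at a
time, and this is enough to show that they are inverse to induction.
The boundary cases $\ell=h$ and $p=h$ need no extra work.

Section \ref{sec:back} fixes notation, states the results we quote, and
proves three elementary lemmas. Section \ref{sec:proof} proves the two
theorems simultaneously. Its last subsection compares the argument with
earlier ones and records the sources of the ideas we borrow.

\section{Background}\label{sec:back}

\subsection{Quantum groups and algebraic groups}

In Theorem \ref{T:modular} we may take $G$ to be simply connected.
Indeed, modules for the simply connected cover and for its Borel
subgroup split according to the characters of the kernel of the
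covering, which is central and diagonalizable. Induction respects this
splitting. The $G$- and $B$-modules are the summands for the trivial
character, and these summands contain both categories in the theorem.
We choose the positive roots so that the roots of $B$ are negative.

From now on one notation serves for both cases. In the algebraic groups
case $\ell=p$, the symbols $\bU$, $\bB$, $\bU^-$ denote the
distribution algebras of $G$, $B$ and the unipotent radical of $B$, and
modules are rational. In both cases, a module is a union of
finite-dimensional submodules which are sums of their weight
spaces.\footnote{Integrability is sometimes defined by asking only that
each vector of a weight module be killed by all high divided powers of
the Chevalley generators. For $\bU$ this is the same condition
\cite[\S31.2]{L}. For $\bB$ the choice is immaterial here.
Finite-dimensional modules have resolutions built from the modules
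$J(\nu)$ in the proof of Lemma \ref{l:nabla}, and these resolutions are
injective among all weight modules. So their $\Ext$ groups and derived
induction are the same under either definition.}
We assume throughout that $\ell\geq h$.

Let $\bX$ be the weight lattice, with its dominance order $\leq$, and
let $\bX^+$ be the set of dominant weights. For a simple root $\alpha$,
let $s_\alpha$ be its reflection and $\varpi_\alpha$ its fundamental
weight, and put $\rho=\sum_\alpha\varpi_\alpha$. Let $W$ be the Weyl
group, $w_0$ its longest element, and $W_\sigma$ the stabilizer of a
weight $\sigma$. For $\sigma$ dominant, $W_\sigma$ is generated by the
simple reflections which fix $\sigma$. The simple $\bU$-module of
highest weight $\tau\in\bX^+$ is $L(\tau)$. Its character is
$W$-invariant, its weights are $\leq\tau$, and $\tau$ has multiplicity
one. Its left and right duals are isomorphic to $L(-w_0\tau)$.

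Fix a $W$-invariant inner product on $\bX\otimes\mathbb R$, with norm
$|\cdot|$. If $\sigma$ is dominant, and $\delta\neq0$ is either
dominant or a sum of positive roots, then $(\sigma,\delta)\geq0$, and
so
\begin{equation}\label{e:longer}
|\sigma+\delta|>|\sigma|.
\end{equation}

\begin{lem}\label{l:norm}
Let $\sigma,\tau\in\bX^+$ and $w\in W$. Every weight $\gamma$ of
$L(\tau)$ satisfies
\[
|\gamma+w\sigma|\leq|\tau+\sigma|.
\]
Equality holds exactly for $\gamma\in wW_\sigma\tau$, and these weights
have multiplicity one.
\end{lem}

\begin{proof}
We may assume $w=1$. We have $(\gamma,\sigma)\leq(\tau,\sigma)$. Also
$|\gamma|\leq|\tau|$, by \eqref{e:longer} applied to the dominant
conjugate of $\gamma$. This gives the inequality, which is clearly an
equality on $W_\sigma\tau$.

Conversely, suppose equality holds. After conjugating $\gamma$ by
$W_\sigma$, we may assume that $(\gamma,\alpha)\geq0$ for all simple
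roots $\alpha$ orthogonal to $\sigma$. If $(\gamma,\alpha)<0$ for some
other simple root, then
$(s_\alpha\gamma,\sigma)>(\gamma,\sigma)=(\tau,\sigma)$, which is
impossible. So $\gamma$ is dominant. As $|\gamma|=|\tau|$, we get
$\gamma=\tau$ from \eqref{e:longer}.
\end{proof}

\subsection{The affine Weyl group}

The group $W_\ell=\ell\bY\rtimes W$ acts on $\bX\otimes\mathbb R$ by
isometries through the dot action: $\ell\bY$ acts by translations, and
$w\cdot\nu=w(\nu+\rho)-\rho$ for $w\in W$. Define the \emph{size} of a
weight $\nu$ to be
\[
\|\nu\|=|\nu+\rho|,
\]
and call $\nu$ \emph{small} if $\|\nu\|<|\rho|$. Size is constant on
dot orbits of $W$. By \eqref{e:longer}, no dominant weight is small,
and each $-\varpi_\alpha$ is small. Only finitely many weights have
size below a given bound, so we may argue by induction on size.

The hypothesis $\ell\geq h$ enters only through the next lemma.

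\begin{lem}\label{l:alcove}
\textup{(a)} If $\nu\in W_\ell\cdot0$, then $W\cdot\nu$ contains a
dominant weight, and there is exactly one $w\in W$ with
$w\cdot\nu\in\ell\bY$.

\textup{(b)} No element of $W_\ell\cdot0$ is small.

\textup{(c)} For each simple root $\alpha$, we have
$-w_0\varpi_\alpha\notin W_\ell\cdot(-\varpi_\alpha)$.
\end{lem}

\begin{proof}
The closed alcove
\[
C=\{v : 0\leq(v+\rho,\beta^\vee)\leq\ell
\text{ for all positive roots }\beta\}
\]
is a fundamental domain for $W_\ell$, and its interior points have
trivial stabilizers \cite[II.6.2--6.3]{J}. Since
$(\rho,\beta^\vee)\leq h-1<\ell$, the point $0$ is interior. So
$W_\ell$ acts freely on $W_\ell\cdot0$, which gives (a).

Any $a\in C$ is the unique point of the discrete set $W_\ell\cdot a$
nearest to $0$. Indeed, any other point of the orbit is strictly
separated from $0$ by a wall of $C$, and reflection in that wall brings
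it closer to $0$. Taking $a=-\rho$, we find that
$\|x\cdot0\|=|x^{-1}\cdot(-\rho)|\geq|\rho|$ for $x\in W_\ell$. This is
(b). Taking $a=-\varpi_\alpha$ gives (c), because $-w_0\varpi_\alpha$
is a different point at the same distance from $0$.
\end{proof}

\subsection{Derived categories}

Let $D(\bB)$ and $D(\bU)$ be the bounded derived categories of
finite-dimensional modules. Since modules are locally finite, these
identify with the full subcategories of the bounded derived categories
of all modules formed by the complexes with finite-dimensional
cohomology (see the dual of \cite[Prop.~1.7.11]{KS}). Thus
\[
\cT:=\Dtriv(\bB)
\]
is the triangulated subcategory of $D(\bB)$ generated by the
$k(\theta)$ with $\theta\in\ell\bY$. We write $\Hom_\bB$ and $\Hom_\bU$
for morphisms in the derived categories, and put
$\Hom^\bullet(M,M')=\bigoplus_n\Hom(M,M'[n])$.

For a real number $r$, define triangulated subcategories by generators:
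\begin{align*}
\cB_r&=\langle\,k(\nu):\nu\in\bX,\ \|\nu\|<r\,\rangle\subseteq D(\bB),\\
\cT_r&=\langle\,k(\theta):\theta\in\ell\bY,\ \|\theta\|<r\,\rangle
\subseteq\cT,\\
\cU_r&=\langle\,L(\eta):\eta\in\bX^+,\ \|\eta\|<r\,\rangle
\subseteq D(\bU).
\end{align*}
Membership in each can be read from the composition factors of the
cohomology. So they are \emph{thick}, that is, triangulated and closed
under direct summands.

Let $\cN$ be a thick subcategory of a triangulated category $\cD$. The
objects $M$ with $\Hom(\cN,M)=0$ form a thick subcategory $\cN^\perp$.
We write
\[
M\equiv M'\pmod{\cN}
\]
if $M$ is isomorphic to \emph{some shift} of $M'$ in the Verdier
quotient $\cD/\cN$. We use three standard properties of quotients.
\begin{itemize}
\item[(Q1)] An exact functor taking $\cN$ into $\cN'$ takes congruences
modulo $\cN$ to congruences modulo $\cN'$. If $M\equiv M'\pmod\cN$,
then a thick subcategory containing $\cN$ and $M'$ contains $M$.
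\item[(Q2)] Let $\cD=D(\bB)$, and let $M$ be a module with a
composition series. If all factors other than $S$ lie in $\cN$, then
$M\equiv S$. If $M$ and all factors other than $S$ and $S'$ lie in
$\cN$, then $S\equiv S'$. (For the second statement, cut the series
between $S$ and $S'$.)
\item[(Q3)] The map $\Hom_\cD(M,M')\to\Hom_{\cD/\cN}(M,M')$ is
bijective if $\Hom(\cN,M')=0$, and also if $\Hom(M,\cN)=0$. This is
Verdier's lemma; see \cite[Lem.~9.1.5]{N} and its dual.
\end{itemize}

\subsection{Induction and linkage}

The functor $\Ind_\bB^\bU$ is the right adjoint of restriction; see
\cite[I.3]{J} and \cite{APW,A}. Put
$H^i(\nu)=R^i\Ind_\bB^\bU k(\nu)$. The next theorem collects the
classical results on which our proof depends.

\begin{thm}\label{t:known}
Let $\nu\in\bX$, and let $\nu^+$ be the element of $W\cdot\nu$ for
which $\nu^++\rho$ is dominant.
\begin{enumerate}
\item The module $\bigoplus_iH^i(\nu)$ is finite-dimensional.
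\item $H^0(0)=k$, and $H^i(0)=0$ for $i>0$.
\item \textup{(Strong linkage)} If $L(\eta)$ is a composition factor of
some $H^i(\nu)$, then $\eta\in W_\ell\cdot\nu$ and $\eta\leq\nu^+$.
\item \textup{(Linkage)} The category of finite-dimensional
$\bU$-modules is a direct sum of subcategories indexed by dot orbits of
$W_\ell$, with $L(\eta)$ in the summand indexed by $W_\ell\cdot\eta$.
\end{enumerate}
\end{thm}

For algebraic groups see \cite[II.4.2, II.4.5, II.6.13, II.6.17]{J}.
For quantum groups see, respectively, \cite[Thms.~2.1, 3.9]{A},
\cite[Thm.~5.3]{AW}, \cite[Thms.~3.1, 3.13]{A} and
\cite[Thm.~4.3, Cor.~4.4]{A}.

By (1), derived induction gives a functor
\[
I=\RInd_\bB^\bU:D(\bB)\longrightarrow D(\bU),
\]
right adjoint to restriction. We omit restriction from the notation.
For $V\in D(\bU)$, the functor $V\otimes-$ has the left adjoint
$V^*\otimes-$ on both categories, where $V^*$ is the appropriate dual.
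This left adjoint commutes with restriction. Passing to right adjoints
gives the tensor identity
\begin{equation}\label{e:tensor}
I(V\otimes M)\cong V\otimes IM,
\end{equation}
natural in $V\in D(\bU)$ and $M\in D(\bB)$. We never need to
interchange tensor factors.

By (3) and \eqref{e:longer}, the composition factors $L(\eta)$ of the
$H^i(\nu)$ satisfy $\|\eta\|\leq\|\nu\|$. Hence
\begin{equation}\label{e:Ifilt}
I(\cB_r)\subseteq\cU_r\ \text{ for all }r,
\qquad\text{and}\qquad Ik(\nu)=0\ \text{ if $\nu$ is small.}
\end{equation}
By (3) and (4), $D^b\block(\bU)$ is a direct summand of $D(\bU)$ which
contains $Ik(\nu)$ for all $\nu\in W_\ell\cdot0$, and therefore
contains $I(\cT)$. For the same reason,
\begin{equation}\label{e:unlinked}
\Hom^\bullet_\bB(L(\eta),k(\nu))=\Hom^\bullet_\bU(L(\eta),Ik(\nu))=0
\qquad\text{if }\eta\notin W_\ell\cdot\nu.
\end{equation}

\begin{lem}\label{l:nabla}
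Let $\xi\in\bX^+$ and $r=\|\xi\|$. Then $Ik(\xi)\in\cU_r^\perp$, and
$\Hom^\bullet_\bU(L(\xi),Ik(\xi))$ has dimension one.
\end{lem}

\begin{proof}
The exact functor $M\mapsto(M_\nu)^*$ on $\bB$-modules is represented
by an injective module $J(\nu)$. This is the graded dual of $\bU^-$,
placed so that its weights are $\geq\nu$, with $\nu$ occurring once.
Therefore $k(\xi)$ has an injective resolution which begins with
$J(\xi)$ and continues with sums of modules $J(\nu)$, $\nu>\xi$
(compare \cite[II.4.8--4.10]{J}). If $\eta$ is dominant and
$\|\eta\|\leq r$, then by \eqref{e:longer} no weight of $L(\eta)$ is
$>\xi$. So
\[
\Hom^\bullet_\bU(L(\eta),Ik(\xi))=\Hom^\bullet_\bB(L(\eta),k(\xi))
=(L(\eta)_\xi)^*.
\]
This has dimension one if $\eta=\xi$. It is zero if $\|\eta\|<r$, again
by \eqref{e:longer}.
\end{proof}

\section{Proof of the Induction Theorems}\label{sec:proof}

\subsection{Outline of the proof}

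Let $F:\cT\to D(\bU)$ be the restriction of $I$. We must show that $F$
is an equivalence onto $D^b\block(\bU)$. There are three steps.

\smallskip\noindent
\textsc{Step 1.} Show that the inclusion $\cT\subseteq D(\bB)$ has both
adjoints, and compute them on one-dimensional modules.

\smallskip\noindent
\textsc{Step 2.} Deduce that $F$ has a left adjoint $\Phi$ and a right
adjoint $\Psi$, and that both take $\cU_r$ into $\cT_r$.

\smallskip\noindent
\textsc{Step 3.} Show that $\Psi$ is inverse to $F$. The estimate on
$\Psi$ shows that $F\Psi$ fixes a costandard object up to smaller
terms, and the estimate on $\Phi$ shows that no smaller terms occur.

\subsection{Step 1: projections onto $\Dtriv(\bB)$}

For $w\in W$ and a simple root $\alpha$, consider the $\bB$-module
\[
E_{w,\alpha}=L(\varpi_\alpha)\otimes k(w\cdot(-\varpi_\alpha)).
\]
Let $\cA$ be the thick subcategory of $D(\bB)$ generated by all
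$E_{w,\alpha}$ and all $k(\nu)$ with $\nu$ small.

\begin{lem}\label{l:A}
\textup{(a)} $k(w\cdot0)\equiv k\pmod\cA$ for all $w\in W$.

\textup{(b)} $I(\cA)=0$.

\textup{(c)} $\cA\otimes k(\theta)\subseteq\cT^\perp$ for all
$\theta\in\ell\bY$.
\end{lem}

\begin{proof}
(a) Apply Lemma \ref{l:norm} with $\tau=\varpi_\alpha$ and
$\sigma=\rho-\varpi_\alpha$, so that $W_\sigma=\{1,s_\alpha\}$. It
shows that $E_{w,\alpha}$ has the weights $w\cdot0$ and
$ws_\alpha\cdot0$, once each, and that all its other weights are small.
By (Q2), $k(w\cdot0)\equiv k(ws_\alpha\cdot0)\pmod\cA$. The $s_\alpha$
generate $W$, so (a) follows.

(b) The weight $w\cdot(-\varpi_\alpha)$ is small. So $I$ kills the
generators of $\cA$, by \eqref{e:tensor} and \eqref{e:Ifilt}.

(c) Since
$\Hom^\bullet_\bB(k(\theta'),A\otimes k(\theta))\cong
\Hom^\bullet_\bB(k,A\otimes k(\theta-\theta'))$,
it is enough to show that $\Hom^\bullet_\bB(k,A\otimes k(\theta))=0$
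for each generator $A$ of $\cA$ and each $\theta\in\ell\bY$. For
$A=k(\nu)$ with $\nu$ small, this follows from \eqref{e:unlinked} and
Lemma \ref{l:alcove}(b). For $A=E_{w,\alpha}$, the space in question is
\[
\Hom^\bullet_\bB\bigl(L(-w_0\varpi_\alpha),\,
k(w\cdot(-\varpi_\alpha)+\theta)\bigr),
\]
which is zero by \eqref{e:unlinked} and Lemma \ref{l:alcove}(c).
\end{proof}

Parts (a) and (b) recover the familiar leading term of $Ik(\nu)$.

\begin{cor}\label{c:leading}
Let $w\in W$. Then $Ik(w\cdot0)$ is a shift of $k$. For $\xi\in\bX^+$
and $r=\|\xi\|$,
\[
Ik(w\cdot\xi)\equiv L(\xi)\pmod{\cU_r}.
\]
\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{l:A}(a),(b) and Theorem
\ref{t:known}(2). Lemma \ref{l:norm}, with $\tau=\xi$ and
$\sigma=\rho$, and (Q2) give
$k(w\cdot\xi)\equiv L(\xi)\otimes k(w\cdot0)\pmod{\cB_r}$. Now apply
$I$, using \eqref{e:tensor} and \eqref{e:Ifilt}.
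\end{proof}

Parts (a) and (c) give the projections.

\begin{prop}\label{p:P}
The inclusion $\cT\subseteq D(\bB)$ has a right adjoint $P$ and a left
adjoint $P'$. For $\theta\in\ell\bY$ and $w\in W$, both
\[
Pk(\theta+w\cdot0)\qquad\text{and}\qquad P'k(\theta-w\cdot0)
\]
are shifts of $k(\theta)$. If $\nu\notin W_\ell\cdot0$, then
$Pk(\nu)=0$ and $P'k(-\nu)=0$.
\end{prop}

\begin{proof}
If $\nu\notin W_\ell\cdot0$, then $k(\nu)\in\cT^\perp$, because
$\Hom^\bullet_\bB(k,k(\nu-\theta))=0$ for all $\theta\in\ell\bY$ by
\eqref{e:unlinked}. The remaining weights have the form
$\theta+w\cdot0$, and Lemma \ref{l:A}(a),(c) gives
\[
k(\theta+w\cdot0)\equiv k(\theta)\pmod{\cT^\perp}.
\]
The functor $\cT\to D(\bB)/\cT^\perp$ is fully faithful by (Q3). Its
essential image is therefore a triangulated subcategory, and we have
just seen that it contains every $k(\nu)$. So this functor is an
equivalence. Let $P$ be the quotient functor followed by the inverse
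equivalence. Then $P$ has the stated values, and it is right adjoint to
the inclusion by (Q3).

Linear duality is an anti-autoequivalence of $D(\bB)$, since the
antipode is bijective. It sends $k(\nu)$ to $k(-\nu)$ and so preserves
$\cT$. Conjugating $P$ by it gives $P'$.
\end{proof}

\subsection{Step 2: the two adjoints of induction}

Since $-2\rho=w_0\cdot0$, Corollary \ref{c:leading} provides a shift
$\omega$ of $k(-2\rho)$ with $I\omega\cong k$. For algebraic groups,
the next lemma is equivariant Serre duality on $G/B$. We include a
proof which covers the quantum case too.

\begin{lem}\label{l:serre}
There is an isomorphism
$\Hom_\bB(M,V\otimes\omega)\cong\Hom_\bU(IM,V)$, natural in
$M\in D(\bB)$ and $V\in D(\bU)$.
\end{lem}

\begin{proof}
By \eqref{e:tensor}, $I(V\otimes\omega)\cong V$. So composition with
the counit $IM\to M$ gives a natural map
\begin{equation}\label{e:serre}
\Hom^\bullet_\bB(M,V\otimes\omega)\longrightarrow
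\Hom^\bullet_\bB(IM,V\otimes\omega)\cong\Hom^\bullet_\bU(IM,V).
\end{equation}
Suppose that $M=E\otimes k(\nu)$, where $E$ is a finite-dimensional
$\bU$-module and $\nu$ is zero or small. If $\nu=0$, then $IM\cong E$
and the counit is split by the unit, so the counit is an isomorphism.
If $\nu$ is small, then so is $-2\rho-\nu$. Hence $IM=0$, and also
\[
\Hom^\bullet_\bB(M,V\otimes k(-2\rho))\cong
\Hom^\bullet_\bU(E,V\otimes Ik(-2\rho-\nu))=0.
\]
In both cases \eqref{e:serre} is bijective. It is therefore bijective
on the thick subcategory $\cS$ generated by these modules $M$. Note
that $\cS$ is stable under $E\otimes-$ for every $E$.

It remains to show that $\cS$ contains every $k(\nu)$. Since $\cS$
contains $\cA$ and $k$, it contains each $k(w\cdot0)$, by Lemma
\ref{l:A}(a). We now use induction on $r=\|\nu\|$, so that
$\cB_r\subseteq\cS$. Write $\nu+\rho=w\lambda$ with $\lambda$ dominant.
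If $(\lambda,\alpha^\vee)\leq1$ for all simple $\alpha$, then
$\rho-\lambda$ is dominant. So either $\nu=w\cdot0$ or $\nu$ is small,
and we are done. Otherwise choose a simple root $\alpha$ with
$(\lambda,\alpha^\vee)\geq2$, and put $\sigma=\lambda-\varpi_\alpha$.
Then $\sigma$ is dominant, $|\sigma|<r$, and $W_\sigma$ fixes
$\varpi_\alpha$. By Lemma \ref{l:norm} and (Q2),
\[
k(\nu)\equiv L(\varpi_\alpha)\otimes k(w\sigma-\rho)\pmod{\cB_r}.
\]
As $k(w\sigma-\rho)\in\cB_r$, the right side lies in $\cS$. Hence so
does $k(\nu)$.
\end{proof}

By Proposition \ref{p:P} and Lemma \ref{l:serre}, the functor
$F:\cT\to D(\bU)$ has a left adjoint $\Phi$ and a right adjoint $\Psi$,
namely the exact functors
\[
\Phi V=P'V,\qquad\Psi V=P(V\otimes\omega).
\]
The following estimate is the main point of the proof.

\begin{lem}\label{l:key}
\textup{(a)} For every $r$, both $\Phi$ and $\Psi$ take $\cU_r$ into
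$\cT_r$.

\textup{(b)} Let $\xi\in\bX^+\cap W_\ell\cdot0$, and let $\theta_\xi$
be the unique element of $\ell\bY\cap W\cdot\xi$. Then
\[
\Psi L(\xi)\equiv k(\theta_\xi)\pmod{\cT_{\|\xi\|}}.
\]
\end{lem}

\begin{proof}
Let $\xi$ be any dominant weight, and let $k(\gamma)$ be a factor in a
composition series of $L(\xi)$ as a $\bB$-module. By Proposition
\ref{p:P}, $P'k(\gamma)$ is zero unless
\begin{equation}\label{e:survive}
\gamma+w\rho=\theta+\rho\qquad
\text{for some }w\in W\text{ and }\theta\in\ell\bY,
\end{equation}
and in that case it is a shift of $k(\theta)$. The same is true of
$P(k(\gamma)\otimes\omega)$, because \eqref{e:survive} can be rewritten
as $\gamma-2\rho=\theta+ww_0\cdot0$. When \eqref{e:survive} holds,
Lemma \ref{l:norm} gives
\[
\|\theta\|=|\gamma+w\rho|\leq|\xi+\rho|=\|\xi\|.
\]
This proves (a). Equality holds if and only if $\gamma=w\xi$, that is,
$\theta=w\cdot\xi$. In the situation of (b), exactly one $w$ has
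$w\cdot\xi\in\ell\bY$, by Lemma \ref{l:alcove}(a), and the weight
$w\xi$ occurs once in $L(\xi)$. So $P(-\otimes\omega)$ sends one factor
to a shift of $k(\theta_\xi)$ and all the others into $\cT_{\|\xi\|}$.
This proves (b).
\end{proof}

\subsection{Step 3: the equivalence}

For $\xi\in\bX^+\cap W_\ell\cdot0$, put $\nabla_\xi=Ik(\xi)$ and
$r=\|\xi\|$. Corollary \ref{c:leading} and Lemma \ref{l:key} give
\begin{equation}\label{e:cong}
\nabla_\xi\equiv L(\xi)\pmod{\cU_r},\qquad
\Psi\nabla_\xi\equiv k(\theta_\xi)\pmod{\cT_r}.
\end{equation}

\begin{lem}\label{l:counit}
The counit $F\Psi\nabla_\xi\to\nabla_\xi$ is an isomorphism.
\end{lem}

\begin{proof}
Write $\nabla=\nabla_\xi$. We have $F(\cT_r)\subseteq\cU_r$ by
\eqref{e:Ifilt}. So \eqref{e:cong} and Corollary \ref{c:leading} give
\[
F\Psi\nabla\equiv Ik(\theta_\xi)\equiv L(\xi)\equiv\nabla
\pmod{\cU_r}.
\]
Both ends of this chain lie in $\cU_r^\perp$. For $\nabla$ this is
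Lemma \ref{l:nabla}. For $F\Psi\nabla$, let $V\in\cU_r$. Then
$F\Phi V\in\cU_r$ by Lemma \ref{l:key}(a), and so
\[
\Hom_\bU(V,F\Psi\nabla)\cong\Hom_\bB(\Phi V,\Psi\nabla)
\cong\Hom_\bU(F\Phi V,\nabla)=0.
\]
By (Q3), it follows that $F\Psi\nabla\cong\nabla[n]$ in $D(\bU)$ for
some integer $n$.

Again by (Q3), $\Hom^\bullet_\bU(\nabla,\nabla)$ has the same dimension
as $\Hom^\bullet_\bU(L(\xi),\nabla)$, which is one by Lemma
\ref{l:nabla}. So $\nabla\neq0$, and a nonzero morphism
$\nabla[n]\to\nabla$ must have $n=0$ and be a multiple of the identity.
Finally, the counit is nonzero: it corresponds under adjunction to the
identity of $\Psi\nabla$, and $\Psi\nabla\neq0$ because
$F\Psi\nabla\neq0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:quantum} and \ref{T:modular}]
Regard $F$ and $\Psi$ as adjoint functors between $\cT$ and
$D^b\block(\bU)$. The objects of $D^b\block(\bU)$ on which the counit
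is an isomorphism form a thick subcategory. It contains every
$\nabla_\xi$, by Lemma \ref{l:counit}. Projecting the first congruence
of \eqref{e:cong} to the principal block shows that it holds modulo
$\cU_r\cap D^b\block(\bU)$. By (Q1) and induction on $\|\xi\|$, the
subcategory contains every simple module $L(\xi)$ of the block. So it
is all of $D^b\block(\bU)$.

Likewise, the objects $M\in\cT$ for which the unit $M\to\Psi FM$ is an
isomorphism form a thick subcategory. It contains every
$\Psi\nabla_\xi$, by Lemma \ref{l:counit} and the triangle identity for
the adjunction. By Lemma \ref{l:alcove}(a), each $\theta\in\ell\bY$ is
$\theta_\xi$ for some $\xi$, and $\|\theta\|=\|\xi\|$. By the second
congruence of \eqref{e:cong} and induction on $\|\theta\|$, the
subcategory contains every $k(\theta)$. So it is all of $\cT$.

Thus $F$ and $\Psi$ are inverse equivalences.
\end{proof}

\subsection{Summary, and comparison with earlier proofs}

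The left adjoint $\Phi$ is now also inverse to $F$. So the inverse of
induction is restriction to $\bB$ followed by the projection $P'$. By
\eqref{e:Ifilt} and Lemma \ref{l:key}(a), the equivalence identifies
$\cT_r$ with $\cU_r\cap D^b\block(\bU)$ for every $r$. Other
truncations were studied for $p>2h-2$ in \cite{HKS2}, as an application
of the induction theorem. That paper also observes the resulting
isomorphism of Grothendieck groups, and suggests looking for a proof of
the theorem based on it. In the proof above, what is added to this
triangularity is that both adjoints respect the filtration.

The proof in \cite{HKS1}, following \cite{ABG}, first shows that the
$\Ext$ groups between the $k(\theta)$ have the same dimensions as those
between their images. This needs the wall-crossing autoequivalences of
\cite{R,ABG} and their values on the objects $Ik(\nu)$. Finding those
values requires the identification of an adjunction morphism, which
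occupies two appendices. The induced maps on $\Ext$ groups are then
shown to be bijective by two descending inductions. These use Frobenius
twists of injective modules, direct limits, and the parity vanishing of
\cite{AJ,GK}. The proof in \cite{AR} first relates the Borel side to
coherent sheaves on the Springer resolution. It then matches adjoint
pairs of translation functors with geometric functors, in order to
compute the images of standard and costandard exotic sheaves. None of
these constructions is needed above. The only map between derived
objects that we examine in Step 3 is a counit, and there it suffices to
know that it is nonzero. On the other hand, our argument says nothing
about exotic sheaves or about the singular blocks treated in \cite{AR}.

Several of our ingredients have earlier sources. The distance arguments
of Lemmas \ref{l:norm} and \ref{l:alcove} are of the kind used in
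Jantzen's theory of translation \cite[II.7.7]{J}, and modules such as
$E_{w,\alpha}$ appear in his analysis of translation out of a wall
\cite[II.7.12]{J}. We use only their weights, and only the walls of the
finite Weyl group. Corollary \ref{c:leading} is a weak form of
Andersen's results \cite[II.6.15--6.16]{J}. Proposition \ref{p:P} is a
counterpart of the Andersen--Jantzen calculation \cite{AJ} of the
cohomology of the Frobenius kernel of $B$ with coefficients in a
character, although no such cohomology is computed here. The generation
argument in Lemma \ref{l:serre} is a simple relative of the arguments
of Ananyevskiy \cite{An} and of Samokhin and van der Kallen \cite{SvdK}
for the Steinberg basis; see also \cite[Lem.~3.1]{S}. Finally, Step 3
follows the general principle that a functor compatible with
recollements can be tested for equivalence on the strata, for which see
Parshall and Scott \cite{PS}.

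\end{document}
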